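\documentclass[10pt,a4paper]{amsart}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\gBF}{\mathfrak{BF}_{\gr}}
\newcommand{\kkh}{kk^h_{\Z_{\gr}}}
\newcommand{\kkg}{kk_{\Z_{\gr}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\inc}{inc}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tor}{Tor}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conv}[equation]{Convention}
\theoremstyle{definition}
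\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Graded $kk$-classification of Leavitt path algebras]{A short proof of
the graded $kk$-classification of Leavitt path algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell$ be a commutative unital ring with involution in which $1$ has the
form $\lambda+\lambda^*$, and let $E$ and $F$ be graphs with finitely many
vertices. Arnone and Corti\~nas proved that every isomorphism between the
graded Bowen-Franks modules of $E$ and $F$ lifts to an isomorphism between
their Leavitt path algebras in graded hermitian bivariant $K$-theory. Under
hypotheses on the homotopy $K$-theory of $\ell$, they deduced that these
modules are a complete invariant. We prove both results directly from the
defining properties of the theory. The main step is an involution preserving
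homotopy which runs along two lines of the hyperboloid $a^2+b^2-c^2=1$. The
argument also shows that the $K$-theoretic hypotheses may be replaced by
$\ell\ne0$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $E$ be a directed graph, with vertex set $E^0$, edge set $E^1$, source map
$s$ and range map $r$. In this article $E^0$ is always finite, while $E^1$ may
be infinite. Let $\reg(E)$ be the set of vertices $v$ for which $s^{-1}(v)$ is
finite and nonempty, and put $\Lambda=\Z[\sigma,\sigma^{-1}]$. The incidence
matrix $A_E$ determines a $\Lambda$-linear map
\begin{equation}\label{eq:d}
d_E=I-\sigma A_E^t\colon\Lambda^{\reg(E)}\to\Lambda^{E^0},\qquad
d_E(v)=v-\sigma\sum_{e\in s^{-1}(v)}r(e),
\end{equation}
whose cokernel is the \emph{graded Bowen-Franks module} $\gBF(E)$. Let $\ell$
be a commutative unital ring with involution, and regard the Leavitt path
$\ell$-algebra $L(E)$ as a $\Z$-graded $*$-algebra in the usual way. Hazrat
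\cite{haz} conjectured that, for finite graphs and over a field, $\gBF(E)$
with its order and order unit determines the graded algebra $L(E)$. A recent
preprint of Bilich and Dor-On \cite{bd} gives counterexamples. The module
does, however, determine $L(E)$ in Ellis' graded bivariant $K$-theory category
$\kkg$ \cite{ellis} and in its hermitian counterpart $\kkh$ \cite{ac}. The
latter is defined when
\begin{equation}\label{eq:lambda}
1=\lambda+\lambda^*\quad\text{for some }\lambda\in\ell.
\end{equation}
Write $j$ and $j^h$ for the canonical functors to these two categories, and
$\can\colon\gBF(E)\to KH_0^{h,\gr}(L(E))$ for the canonical map to graded
homotopy hermitian $K$-theory (see Subsection \ref{subsec:lift}). Our purpose
is to give a short proof of the next two theorems.

\begin{thm}[{\cite[Theorem 13.1]{ac}}]\label{intro:lift}
Suppose that \eqref{eq:lambda} holds, and that $E$ and $F$ have finitely many
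vertices. For every isomorphism of $\Lambda$-modules
$\xi\colon\gBF(E)\iso\gBF(F)$ there is an isomorphism
$\bar\xi\colon j^h(L(E))\iso j^h(L(F))$ in $\kkh$ with
$KH_0^{h,\gr}(\bar\xi)\circ\can=\can\circ\,\xi$.
\end{thm}

\begin{thm}\label{intro:classif}
Suppose that $\ell\neq0$ and that \eqref{eq:lambda} holds. For graphs $E$ and
$F$ with finitely many vertices, these conditions are equivalent.
\begin{itemize}
\item[(i)] $j^h(L(E))\cong j^h(L(F))$ in $\kkh$.
\item[(ii)] $j(L(E))\cong j(L(F))$ in $\kkg$.
\item[(iii)] $\gBF(E)\cong\gBF(F)$ as $\Lambda$-modules.
\end{itemize}
\end{thm}

Theorem \ref{intro:classif} is \cite[Theorem 13.2]{ac}, except that there
$\ell$ is required to satisfy $KH_0(\ell)=\Z$ and $KH_{-1}(\ell)=0$.

Both theorems rest on a distinguished triangle which exhibits $L(E)$ as a cone
of $d_E$. To obtain it, one has to show that the inclusion of $\ell^{E^0}$ in
the Cohn algebra $C(E)$ is an equivalence, and then to identify a matrix. In
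\cite{ac} the first task is done by putting gradings on the four-part proof of
Corti\~nas and Montero \cite[Theorem 4.2]{cm}, after correcting its homotopies,
as in \cite[Theorem 3.2]{cor}, so that they preserve involutions. The second is
done on the covering graph. It uses hermitian versions of Baaj-Skandalis
duality and of the induction-restriction adjunction, and a computation of the
ring $\kkh(\ell,\ell)$. For ungraded algebras without involution, the
equivalence has since been extended to twisted Exel-Pardo tuples
\cite[Theorem 6.3.1]{ep} and to Toeplitz rings of correspondences
\cite[Theorem A]{les}.

These proofs of the equivalence descend from arguments of Cuntz \cite{cuntz}
and Pimsner \cite[Theorem 4.4]{pim}, and so does ours. In particular, the pair
of Fock representations which provides the inverse, and the idea of deforming
one of them, are Pimsner's. His deformation is a rotation
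$a\,u_e+b\,w_e$ with $a^2+b^2=1$. Over $\Z$ the circle contains no nonconstant
polynomial path, and this is the source of the difficulty in the hermitian
setting. As in \cite{cv,cor}, we make room by passing to $2\times2$ matrices
with an indefinite involution. Our observation is that the circle can then be
replaced by the hyperboloid $a^2+b^2-c^2=1$, where the rotation becomes a pair
of straight segments
\begin{equation}\label{eq:lines}
(1,0,0)\ \overset{(1,t,t)}{\longrightarrow}\ (1,1,1)\
\overset{(t,1,t)}{\longleftarrow}\ (0,1,0).
\end{equation}
The resulting homotopy is graded and preserves involutions as it stands. It
does not involve $\lambda$, and it is checked by multiplying two $2\times2$
matrices. The same Fock representation gives the matrix $d_E$ in one line, so
that no covering graph, duality, adjunction or coefficient ring is needed.

Apart from the defining properties of $j$ and $j^h$, we use only the monomial
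basis of the Cohn algebra and, for (ii)$\Rightarrow$(iii), the basic properties
of Weibel's $KH$. Section \ref{sec:prelim} fixes notation and recalls the Cohn
extension. Section \ref{sec:cohn} contains the homotopy (Lemma
\ref{lem:homotopy}) and the equivalence (Theorem \ref{thm:cohn}). The triangle
is Theorem \ref{thm:triang} of Section \ref{sec:triang}, and Theorems
\ref{intro:lift} and \ref{intro:classif} are deduced from it in Section
\ref{sec:classif}.

\section{Preliminaries on gradings, homology theories, and graphs}
\label{sec:prelim}

\subsection{Graded $*$-algebras and matrices}
Algebras are over $\ell$ and need not be unital. A \emph{graded $*$-algebra} is
a $\Z$-graded algebra $A$ with a semilinear involution such that
$A_n^*=A_{-n}$. Homomorphisms between such algebras are understood to preserve
degrees and involutions. In $A[t]$ the variable is self-adjoint of degree $0$.

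A \emph{graded set} is a set $X$ with a function $|\cdot|\colon X\to\Z$. The
algebra $M_XA$ of finitely supported matrices carries the conjugate transpose
involution and the grading $|\eps_{x,y}a|=|x|+|a|-|y|$. Each $x\in X$ gives a
corner inclusion $\iota_x\colon A\to M_XA$, $a\mapsto\eps_{x,x}a$. We write
$M_\pm A$ for the $2\times2$ matrices over $A$, graded entrywise, with the
involution
\[
\begin{pmatrix}x&y\\ z&w\end{pmatrix}^*=
\begin{pmatrix}x^*&-z^*\\ -y^*&w^*\end{pmatrix},
\]
and $\iota_+,\iota_-\colon A\to M_\pm A$ for its upper and lower corner
inclusions.

\begin{conv}\label{conv:size}
We fix an infinite cardinal which bounds the number of edges of the graphs
under consideration. All graded sets have at most this cardinality, and the
categories $\kkg$ and $\kkh$ are formed with respect to it, as in
\cite[Sections 6 and 11]{ac}.
\end{conv}

\subsection{Homology theories}\label{subsec:theories}
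An \emph{extension} is a short exact sequence $0\to J\to D\to Q\to0$ of graded
$*$-algebras which splits as a sequence of graded $\ell$-modules.

\begin{defn}\label{def:theory}
A \emph{theory} is a functor $H$ from graded $*$-algebras to a triangulated
category $\cT$ with the following properties.
\begin{itemize}
\item \emph{Excision:} each extension gives, naturally, a distinguished
triangle $H(J)\to H(D)\to H(Q)\to\Sigma H(J)$.
\item \emph{Homotopy invariance:} $H$ inverts every inclusion $A\subset A[t]$.
\item \emph{Stability:} $H$ inverts all the maps $\iota_x$ and $\iota_+$.
\end{itemize}
\end{defn}

Under \eqref{eq:lambda}, $j^h$ is by definition the universal theory
\cite[Section 7]{ac}. Likewise, $j$ is universal among functors on graded
algebras without involution which have the corresponding three properties, with
$\iota_+$ omitted: any such functor factors through $j$
\cite[Theorem 4.2.1]{ellis}. A functor of this second kind becomes a theory
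when we forget involutions. In particular there is a functor $\kkh\to\kkg$
which sends $j^h(A)$ to $j(A)$.

Fix a theory $H$. We shall use two standard consequences of excision. First,
if $D\to Q$ has a section which is a homomorphism, then the triangle splits.
Thus $H(J)\to H(D)$ is a monomorphism, and is a kernel of $H(D)\to H(Q)$. In
particular $H$ preserves finite products. Second, if $f,g\colon A\to D$ are
\emph{orthogonal}, that is, $f(A)g(A)=g(A)f(A)=0$, then $f+g$ is a homomorphism
which factors through the diagonal $A\to A\times A$, and so
\begin{equation}\label{eq:add}
H(f+g)=H(f)+H(g).
\end{equation}

A \emph{projection} is a self-adjoint idempotent of degree $0$. A projection
$p\in A$ defines a homomorphism $\ell\to A$, and hence a map
$[p]\colon H(\ell)\to H(A)$. Grade $\{0,1\}$ by its inclusion in $\Z$, and use
the two corner inclusions $\ell\to M_{\{0,1\}}\ell$ to define an automorphism
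\[
\sigma=H(\iota_0)^{-1}H(\iota_1)\colon H(\ell)\to H(\ell).
\]
In this way matrices over $\Lambda$ act on finite sums of copies of $H(\ell)$.
If $p\in A$ is a projection and $x,y\in X$ satisfy $|y|=|x|+1$, then
\begin{equation}\label{eq:shift}
[\eps_{y,y}p]=[\eps_{x,x}p]\circ\sigma\colon H(\ell)\to H(M_XA).
\end{equation}
Indeed, compose the equality $H(\iota_1)=H(\iota_0)\sigma$ with the
homomorphism $M_{\{0,1\}}\ell\to M_XA$ which renames $0,1$ as $x,y$ and
multiplies by $p$.

\subsection{The Cohn extension}
The \emph{Cohn algebra} $C(E)$ is the universal graded $*$-algebra generated by
orthogonal projections $v\in E^0$ and by elements $e\in E^1$ of degree $1$,
subject to
\begin{equation}\label{eq:cohn}
s(e)e=e=er(e),\qquad e^*f=\delta_{e,f}\,r(e)\qquad(e,f\in E^1).
\end{equation}
The monomials $\alpha\beta^*$, where $\alpha$ and $\beta$ are paths of length
$\ge0$ with $r(\alpha)=r(\beta)$, form a basis of $C(E)$. Over a field this is
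in \cite[Section 1.5]{aas}. Since the monomials always span, the case of
$\mathbb Q$ implies that of $\Z$, and the general case follows by extension of
scalars.

For $v\in\reg(E)$ put $q_v=v-\sum_{s(e)=v}ee^*$. These projections generate an
ideal $\cK(E)$, and $L(E)=C(E)/\cK(E)$. Let $\cP_v$ be the set of paths with
range $v$, graded by length. The following lemma is well known
\cite[Section 1.5]{aas}.

\begin{lem}\label{lem:ext}
The sequence $0\to\cK(E)\to C(E)\to L(E)\to0$ is an extension, and
$\eps_{\alpha,\beta}\mapsto\alpha q_v\beta^*$ defines an isomorphism
$\bigoplus_{v\in\reg(E)}M_{\cP_v}\ell\iso\cK(E)$.
\end{lem}
\begin{proof}
We have $q_ve=0=e^*q_v$ for every edge $e$. Hence the elements
$\alpha q_v\beta^*$ span $\cK(E)$ and multiply as matrix units. Pick
$e_v\in s^{-1}(v)$ for each $v\in\reg(E)$, and in the monomial basis replace
each $\alpha e_ve_v^*\beta^*$ by $\alpha q_v\beta^*$. The sum of these two
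elements is a combination of monomials which are shorter or are not replaced.
So the change is triangular with diagonal entries $\pm1$, and it produces a
homogeneous basis of $C(E)$ containing all the $\alpha q_v\beta^*$. Both
assertions follow.
\end{proof}

\section{The Cohn algebra and a hyperboloid}\label{sec:cohn}

Write $C=C(E)$, let $B=\bigoplus_{v\in E^0}\ell v$ be the subalgebra spanned by
the vertices, and let $\varphi\colon B\to C$ be the inclusion.

\subsection{The Fock representations}
Let $X$ consist of the paths of positive length, graded by length, and of one
more point $o$ of degree $0$. With $\alpha$ running over paths of positive
length, set
\[
\theta(v)=\sum_{s(\alpha)=v}\eps_{\alpha,\alpha}\,r(\alpha),\qquad
\theta(e)=\sum_{s(\alpha)=r(e)}\eps_{e\alpha,\alpha}\,r(\alpha).
\]
These are $X\times X$ matrices over $B$ with at most one nonzero entry in each
row and column. The $\theta(v)$ are orthogonal self-adjoint idempotents, and
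the relations \eqref{eq:cohn} hold. Thus $\theta$ extends to a
$*$-representation of $C$ by row- and column-finite matrices. Row $o$ and
column $o$ of every $\theta(x)$ are zero.

For $A=B$ or $A=C$, form the semidirect product $D_A=M_XA\oplus C$, with
\[
(m,x)(m',x')=(mm'+\theta(x)m'+m\theta(x'),\,xx').
\]
Since multiplication by $\theta(x)$ shifts degrees by $|x|$, the componentwise
grading and involution make $D_A$ a graded $*$-algebra. We write $m$ for
$(m,0)$ and $\bar x$ for $(0,x)$, and $\inc\colon D_B\to D_C$ for the
inclusion. There are orthogonal homomorphisms
\[
\nu_A\colon C\to D_A,\quad x\mapsto\bar x,\qquad\qquad
i_A\colon A\to D_A,\quad a\mapsto\eps_{o,o}a.
\]
The extension $0\to M_XA\to D_A\to C\to0$ is split by $\nu_A$. By stability,
it follows that
\begin{equation}\label{eq:mono}
H(i_A)\text{ is a monomorphism, and is a kernel of }H(D_A)\to H(C).
\end{equation}

Consider the following elements of $D_C$:
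\[
p_v=\bar v+\eps_{o,o}v,\qquad u_e=\eps_{e,o}\,r(e),\qquad w_e=\eps_{o,o}\,e.
\]
The $p_v$ are orthogonal projections. Each $z\in\{\bar e,u_e,w_e\}$ has degree
$1$ and satisfies
\begin{equation}\label{eq:corner}
p_{s(e)}z=z=zp_{r(e)}.
\end{equation}
Moreover, for all edges $e$ and $f$,
\begin{equation}\label{eq:gram}
\begin{gathered}
\bar e^*\bar f=\delta_{e,f}\,\overline{r(e)},\qquad
u_e^*u_f=w_e^*w_f=\delta_{e,f}\,\eps_{o,o}r(e),\\
\bar e^*u_f=\bar e^*w_f=u_e^*w_f=0.
\end{gathered}
\end{equation}
The second line holds because the nonzero rows of $\theta(e)$, $u_e$ and $w_e$
are indexed by points of degree $\ge2$, $1$ and $0$, respectively. By
\eqref{eq:corner} and \eqref{eq:gram}, there is a homomorphism
\[
\pi\colon C\to D_B,\qquad\pi(v)=p_v,\quad\pi(e)=\bar e+u_e.
\]
For comparison, $\pi'=\nu_C+i_C\colon C\to D_C$ is given by $\pi'(v)=p_v$ and
$\pi'(e)=\bar e+w_e$.

\subsection{The homotopy}

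\begin{lem}\label{lem:homotopy}
Every theory $H$ satisfies $H(\inc\circ\pi)=H(\nu_C)+H(i_C)$.
\end{lem}
\begin{proof}
We omit $\inc$ from the notation. Let $a,b,c\in\Z[t]$ satisfy
$a^2+b^2-c^2=1$, and define elements of $(M_\pm D_C)[t]$ by
\[
h(v)=\begin{pmatrix}p_v&0\\0&p_v\end{pmatrix},\qquad
h(e)=\begin{pmatrix}z_e&0\\ cw_e&\pi(e)\end{pmatrix},
\qquad\text{where }z_e=\bar e+au_e+bw_e.
\]
The $h(v)$ are orthogonal projections, $h(e)$ has degree $1$, and
$h(s(e))h(e)=h(e)=h(e)h(r(e))$ by \eqref{eq:corner}. Next,
\[
h(e)^*h(f)=
\begin{pmatrix}z_e^*&-cw_e^*\\0&\pi(e)^*\end{pmatrix}
\begin{pmatrix}z_f&0\\ cw_f&\pi(f)\end{pmatrix}=
\begin{pmatrix}z_e^*z_f-c^2w_e^*w_f&-cw_e^*\pi(f)\\
c\,\pi(e)^*w_f&\pi(e^*f)\end{pmatrix}.
\]
By \eqref{eq:gram} the off-diagonal entries vanish, and the upper left entry is
\[
\delta_{e,f}\bigl(\overline{r(e)}+(a^2+b^2-c^2)\,\eps_{o,o}r(e)\bigr)
=\delta_{e,f}\,p_{r(e)}.
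\]
So $h(e)^*h(f)=\delta_{e,f}h(r(e))$, and $h$ extends to a homomorphism
$C\to(M_\pm D_C)[t]$.

At the point $(a,b,c)=(1,0,0)$ this homomorphism is $\iota_+\pi+\iota_-\pi$,
and at $(0,1,0)$ it is $\iota_+\pi'+\iota_-\pi$. The segments \eqref{eq:lines}
give homotopies from both of these to the homomorphism attached to $(1,1,1)$.
Homotopy invariance and \eqref{eq:add} now yield
\[
H(\iota_+\pi)+H(\iota_-\pi)=H(\iota_+\pi')+H(\iota_-\pi).
\]
Subtracting $H(\iota_-\pi)$ and cancelling the isomorphism $H(\iota_+)$, we get
$H(\pi)=H(\pi')=H(\nu_C)+H(i_C)$.
\end{proof}

\begin{thm}\label{thm:cohn}
For every theory $H$, the map $H(\varphi)\colon H(B)\to H(C)$ is an
isomorphism.
\end{thm}
\begin{proof}
Both $\pi$ and $\nu_B$ are sections of $D_B\to C$. By \eqref{eq:mono}, there is
a map $\kappa\colon H(C)\to H(B)$ with
\begin{equation}\label{eq:kappa}
H(i_B)\,\kappa=H(\pi)-H(\nu_B).
\end{equation}
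Since $\pi\varphi$ is the orthogonal sum $\nu_B\varphi+i_B$, composing
\eqref{eq:kappa} with $H(\varphi)$ on the right gives
$H(i_B)\kappa H(\varphi)=H(i_B)$. Since $\inc\circ\, i_B=i_C\varphi$, composing
it with $H(\inc)$ on the left and applying Lemma \ref{lem:homotopy} gives
$H(i_C)H(\varphi)\kappa=H(i_C)$. As $H(i_B)$ and $H(i_C)$ are monomorphisms,
$\kappa$ is inverse to $H(\varphi)$.
\end{proof}

\section{The Leavitt path algebra as a cone}\label{sec:triang}

\begin{thm}[{cf.\ \cite[Section 11]{ac}}]\label{thm:triang}
Let $H$ be a theory and $E$ a graph with finitely many vertices. There is a
distinguished triangle
\begin{equation}\label{eq:triang}
H(\ell)^{\reg(E)}\xrightarrow{\ d_E\ }H(\ell)^{E^0}
\xrightarrow{\ \rho_E\ }H(L(E))\longrightarrow\Sigma H(\ell)^{\reg(E)}
\end{equation}
in which the components of $\rho_E$ are the maps $[v]$, $v\in E^0$.
\end{thm}
\begin{proof}
Apply $H$ to the extension of Lemma \ref{lem:ext}. By that lemma and
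stability, the maps $[q_v]$ identify $H(\ell)^{\reg(E)}$ with $H(\cK(E))$. By
Theorem \ref{thm:cohn}, the maps $[v]$ identify $H(\ell)^{E^0}$ with $H(C)$.
By \eqref{eq:add} we have $[q_v]=[v]-\sum_{s(e)=v}[ee^*]$ as maps to $H(C)$.
In view of \eqref{eq:d}, it remains to see that $[ee^*]=[r(e)]\sigma$.

Column $o$ of $\theta(e)$ is zero, so $\bar eu_e^*=0$. Hence
$\pi(ee^*)=\overline{ee^*}+\eps_{e,e}r(e)$, and the two summands are orthogonal
projections by \eqref{eq:gram}. From \eqref{eq:kappa} and \eqref{eq:shift} we
obtain
\[
H(i_B)\,\kappa\,[ee^*]=[\eps_{e,e}r(e)]=[\eps_{o,o}r(e)]\,\sigma
=H(i_B)\,[r(e)]\,\sigma.
\]
Now cancel $H(i_B)$ and compose with $H(\varphi)=\kappa^{-1}$.
\end{proof}

\section{Classification by the graded Bowen-Franks module}\label{sec:classif}

\subsection{Lifting isomorphisms}\label{subsec:lift}
An element $x\in\Lambda^{E^0}$ may be read as a map $H(\ell)\to H(\ell)^{E^0}$.
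Because $\rho_Ed_E=0$, the rule $x\mapsto\rho_E\circ x$ induces a map
\[
c_E\colon\gBF(E)\to\hom_{\cT}(H(\ell),H(L(E))),\qquad
c_E(\sigma^nv)=[v]\sigma^n.
\]
The next proposition is standard homological algebra; compare
\cite[Lemma 6.4]{cor}.

\begin{prop}\label{prop:lift}
Let $H$ be a theory and $\xi\colon\gBF(E)\iso\gBF(F)$ an isomorphism of
$\Lambda$-modules. There is an isomorphism
$\bar\xi\colon H(L(E))\iso H(L(F))$ such that
$\bar\xi\circ c_E(x)=c_F(\xi(x))$ for all $x\in\gBF(E)$.
\end{prop}
\begin{proof}
The map $d_E$ is injective, since it preserves the term of lowest order in
$\sigma$. So $d_E$ and $d_F$ are free resolutions of $\gBF(E)$ and $\gBF(F)$.
Lift $\xi$ to a chain map, that is, to matrices $f_0,f_1$ over $\Lambda$ with
$f_0d_E=d_Ff_1$. Complete these to a morphism $(f_1,f_0,\bar\xi)$ between the
triangles \eqref{eq:triang} of $E$ and $F$. The identity
$\bar\xi\rho_E=\rho_Ff_0$ gives the required formula.

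Let $Y\in\cT$, and consider the $\Lambda$-modules $N=\hom_{\cT}(Y,H(\ell))$ and
$N'=\hom_{\cT}(Y,\Sigma H(\ell))$. We have
$\coker(d_E\otimes N)=\gBF(E)\otimes_\Lambda N$ and
$\ker(d_E\otimes N')=\tor_1^\Lambda(\gBF(E),N')$. Thus \eqref{eq:triang} gives
an exact sequence
\[
0\to\gBF(E)\otimes_\Lambda N\to\hom_{\cT}(Y,H(L(E)))\to
\tor_1^\Lambda(\gBF(E),N')\to0.
\]
Our morphism of triangles maps this sequence to the one for $F$. On the outer
terms it gives the maps induced by $\xi$, which are bijective. Hence
$\hom_{\cT}(Y,\bar\xi)$ is bijective for every $Y$, and $\bar\xi$ is an
isomorphism.
\end{proof}

Now take $H=j^h$. Recall that $\Phi=KH_0^{h,\gr}$ is an additive functor on
$\kkh$. The map $\can$ of \cite[Section 11]{ac} sends $x$ to the image in
$\Phi(L(E))$ of $x\otimes[1]$, where $[1]\in\Phi(\ell)$ is the class of the
unit. In our notation,
\[
\can(x)=\Phi(c_E(x))([1]).
\]

\begin{proof}[Proof of Theorem \ref{intro:lift}]
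Let $\bar\xi$ be given by Proposition \ref{prop:lift} for $H=j^h$. Apply $\Phi$
to the equality $\bar\xi\circ c_E(x)=c_F(\xi(x))$ and evaluate at $[1]$.
\end{proof}

\subsection{Recovering the module}
Weibel's homotopy $K$-theory \cite{wei} is a functor $KH$ from not necessarily
unital rings to spectra with the following properties. It is homotopy
invariant, it sends short exact sequences of rings to homotopy fibre sequences,
and its homotopy groups commute with direct sums of rings. The corner
inclusions $R\to M_XR$ all induce one and the same isomorphism on homotopy
groups. For a field $k$, we have $KH_0(k)=\Z$ and $KH_{-1}(k)=0$.

We combine $KH$ with the usual crossed product. For a graded algebra $A$, let
\[
\widehat A=\bigoplus_{m,n\in\Z}\eps_{m,n}A_{n-m}\subset M_\Z A,
\]
regarded as an ungraded algebra with the automorphism
$\tau(\eps_{m,n}a)=\eps_{m+1,n+1}a$. Let $\cS$ be the homotopy category of
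spectra with an action of $\Z$, the weak equivalences being those of the
underlying spectra. This category is triangulated, and the homotopy groups of
its objects are $\Lambda$-modules.

\begin{prop}\label{prop:recover}
If $\ell\ne0$, there is a functor from $\kkg$ to $\Lambda$-modules whose value
at $j(L(E))$ is isomorphic to $\gBF(E)$ for every graph $E$ with finitely many
vertices.
\end{prop}
\begin{proof}
Let $k$ be the quotient of $\ell$ by a maximal ideal, and put
$H(A)=KH(k\otimes_\ell\widehat A)\in\cS$, with $\Z$ acting through $\tau$. The
functor $A\mapsto k\otimes_\ell\widehat A$ commutes with adjoining $t$. It is
exact on extensions, because they are linearly split. So $H$ is homotopy
invariant and excisive. For a graded set $X$, the isomorphism
\[
\widehat{M_XA}\iso M_X\widehat A,\qquad
\eps_{m,n}(\eps_{x,y}a)\mapsto\eps_{x,y}(\eps_{m+|x|,n+|y|}a),
\]
turns $\widehat{\iota_x}$ into $\iota_x\circ\tau^{|x|}$. It follows that $H$ is
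stable, and that the automorphism $\sigma$ of $H(\ell)$ acts on homotopy groups
as $\tau$ does. Therefore $H$ factors through $j$, and taking the $0$th
homotopy group gives a functor from $\kkg$ to $\Lambda$-modules.

Since $k\otimes_\ell\widehat\ell=\bigoplus_{n\in\Z}k\,\eps_{n,n}$, the homotopy
groups of $H(\ell)$ in degrees $0$ and $-1$ are $\Lambda$ and $0$. Theorem
\ref{thm:triang} thus gives an exact sequence of $\Lambda$-modules
\[
\Lambda^{\reg(E)}\xrightarrow{\ d_E\ }\Lambda^{E^0}\longrightarrow
KH_0\bigl(k\otimes_\ell\widehat{L(E)}\bigr)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:classif}]
The functor $\kkh\to\kkg$ gives (i)$\Rightarrow$(ii). Proposition
\ref{prop:recover} gives (ii)$\Rightarrow$(iii), and Theorem \ref{intro:lift}
gives (iii)$\Rightarrow$(i).
\end{proof}

\begin{rem}
Condition \eqref{eq:lambda} was used only to have $\kkh$ at our disposal. Any
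nonzero commutative unital ring $\ell$ may be given the trivial involution, and
Proposition \ref{prop:lift} then applies to $H=j$. So (ii) and (iii) are
equivalent over every such ring.
\end{rem}

\end{document}
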